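# A short proof of a faster PTAS for Minimax Approval Voting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byrka and Sornat proved that Minimax Approval Voting has a polynomial-time approximation scheme (PTAS). We give a short, self-contained proof. The algorithm guesses a few decisions of an optimal committee and then swaps candidates while an exponential potential decreases. The analysis uses counting and the inequality $\ln x\le x-1$. It needs no linear program, probability, repair of the committee size, or case distinction between small and large optima. The scheme is deterministic and runs in time $(2n)^{O(1/\varepsilon^2)}m^{O(1)}$ for $n$ voters and $m$ candidates. This also improves the previous best bound, which was randomized.

## 1. Introduction

An instance of *Minimax Approval Voting* consists of a set $C$ of $m\ge1$ candidates, votes $S_1,\dots,S_n\subseteq C$, and an integer $0\le k\le m$. A *committee* is a $k$-element subset of $C$. Writing $\triangle$ for symmetric difference, put

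$$d_i(A)=|A\triangle S_i|,\qquad \operatorname{cost}(A)=\max_i d_i(A).$$

The goal is to find a committee of minimum cost. We denote this cost by $\mathrm{OPT}$.

**Theorem.** *There is a deterministic algorithm that, given an instance and $\varepsilon\in(0,1)$, returns a committee of cost at most $(1+\varepsilon)\,\mathrm{OPT}$ in time $(2n)^{O(1/\varepsilon^2)}\,m^{O(1)}$. The implied constants are absolute.*

### Previous results

LeGrand, Markakis and Mehta [7] gave a 3-approximation and evaluated local search heuristics experimentally. Caragiannis, Kalaitzis and Markakis [3] gave a 2-approximation. We know of two earlier proofs that a PTAS exists.

* **Byrka and Sornat [2]** gave the first, with running time $m^{O(1/\varepsilon^4)}+n^{O(1/\varepsilon^3)}$. They adapt the Closest String scheme of Li, Ma and Wang [8]. They fix the positions on which a few votes agree, repair the number of ones there, and treat the remaining integer program in three cases. The main case uses LP rounding, Chernoff bounds, a second repair, and derandomization.

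* **Cygan, Kowalik, Socała and Sornat [4]** gave the simplest and fastest scheme known to us. It is randomized and takes time $n^{O(\varepsilon^{-2}\log(1/\varepsilon))}m^{O(1)}$. It combines two separately analyzed algorithms. A repeated random walk handles $\mathrm{OPT}=O(\varepsilon^{-2}\log n)$. Larger optima are handled by LP rounding followed by a repair, with tail bounds for both the distances and the committee size.

For Closest String, which has no size constraint, Ma and Sun [9] obtained a scheme with exponent $O(1/\varepsilon^2)$.

### What is new

The new ingredient is Lemma 2, a direct bound on the cost of a locally optimal committee. It holds for every value of $\mathrm{OPT}$, and it replaces the linear program, rounding, tail bounds, repair steps and case analysis of the earlier proofs. We obtain the full deterministic theorem of [2] without invoking any outside result. The same argument removes the randomness from the bound of [4], as well as the factor $\log(1/\varepsilon)$ from its exponent.

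Several ideas are borrowed. Enumerating over the positions where a few inputs disagree goes back to [8]. Lemma 1 is a set-theoretic form of the stable-subset argument of [8, 2], and we prove it in full. Replacing a maximum by a sum of exponentials is standard in packing and covering [10, 11]. Local search on an auxiliary potential is known as non-oblivious local search [6, 5]. It is also standard to demand a fixed relative improvement at each step and to sum over swaps directed towards an optimum [1, 5].

## 2. The proof

Fix an optimal committee $O$, for use in the analysis only. We describe $O$ and the votes by their differences from the first vote:

$$X=O\triangle S_1,\qquad T_i=S_i\triangle S_1 .$$

Then $|X|\le \mathrm{OPT}$, and $|T_i|\le 2\,\mathrm{OPT}$ by the triangle inequality.

### 2.1 What to guess

**Lemma 1.** *For every integer $r\ge0$ there is a union $P$ of at most $r$ of the sets $T_i$ such that*

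$$|(X\cap T_i)\setminus P|\le \frac{\mathrm{OPT}}{r+1}\qquad\text{for all } i.$$

*Proof.* Start with $P=\emptyset$. While some $i$ violates the inequality, replace $P$ by $P\cup T_i$. Each step covers more than $\mathrm{OPT}/(r+1)$ new elements of $X$. Since $|X|\le\mathrm{OPT}$, there are at most $r$ steps. ∎

### 2.2 Local optima are good

Given $P\subseteq C$, split the remaining candidates into two *blocks*, $S_1\setminus P$ and $C\setminus(S_1\cup P)$. A *swap* replaces a member of a committee by a non-member from the same block.

Call a committee $A$ *compatible* if $A\cap P=O\cap P$ and $A$ has as many members as $O$ in each block. Swaps preserve compatibility.

Given $q>1$, define

$$\Phi(A)=\sum_{i=1}^n q^{\,d_i(A)},\qquad \theta=1-q^{-2}.$$

A swap from $A$ to $A'$ is *improving* if $\Phi(A')\le\left(1-\frac1{2m}\right)\Phi(A)$.

**Lemma 2.** *Suppose that $|(X\cap T_i)\setminus P|\le h$ for all $i$. If $A$ is compatible and has no improving swap, then*

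$$\operatorname{cost}(A)\le \mathrm{OPT}+2\theta h+\log_q(2n).$$

*Proof.* By compatibility, we can match $A\setminus O$ with $O\setminus A$ so that each pair lies within one block. This gives $t\le m$ disjoint swaps which together turn $A$ into $O$. Let $A_j$ be the result of applying only the $j$-th swap to $A$. None of these swaps is improving, so

$$\sum_{j=1}^t\bigl(\Phi(A_j)-\Phi(A)\bigr)\ \ge\ -\tfrac12\,\Phi(A). \tag{1}$$

Fix a voter $i$. Each swap changes $d_i$ by $+2$, $0$ or $-2$. Suppose that $u$ of the $t$ swaps increase it and $v$ decrease it. Then

$$2(u-v)\le \mathrm{OPT}-d_i(A)\qquad\text{and}\qquad v\le h. \tag{2}$$

The first inequality holds because $d_i(A)+2(u-v)=d_i(O)$. For the second, note that a decreasing swap removes some $a\notin O\cup S_i$ and adds some $b\in O\cap S_i$. If both lie in $S_1$, then $a\in X\cap T_i$. If both lie outside $S_1$, then $b\in X\cap T_i$. So each decreasing swap uses its own element of $(X\cap T_i)\setminus P$.

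Put $B=\mathrm{OPT}+2\theta h$, $w=q^{d_i(A)}$ and $c=(q^2-1)/\ln(q^2)$. The inequality $\ln x\le x-1$ gives $c\ge1$. Together with (2), it also gives

$$
\begin{aligned}
\sum_{j=1}^t\bigl(q^{d_i(A_j)}-w\bigr)
&=w\,\bigl(u(q^2-1)+v(q^{-2}-1)\bigr)\\
&=(q^2-1)\,w\,(u-v+\theta v)\\
&\le \tfrac12(q^2-1)\,w\,\bigl(B-d_i(A)\bigr)\\
&=c\,w\ln(q^B/w)\ \le\ c\,(q^B-w).
\end{aligned}
$$

Summing over all voters and comparing with (1), we get

$$-\tfrac12\Phi(A)\le c\,\bigl(nq^B-\Phi(A)\bigr).$$

As $c\ge1$, this implies $\Phi(A)-nq^B\le\frac12\Phi(A)$. Hence $q^{\operatorname{cost}(A)}\le\Phi(A)\le 2n\,q^B$, and taking logarithms proves the lemma. ∎

### 2.3 Proof of the theorem

If all votes are the same $k$-element set, return that set. Otherwise $1\le\mathrm{OPT}\le m$.

**Parameters.** Let $p=\lceil 3/\varepsilon\rceil$ and $L=\lceil\log_2(2n)\rceil$. For a guess $D\in\{1,\dots,m\}$ of $\mathrm{OPT}$, set

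$$q=(1+1/D)^{pL},\qquad \theta=1-q^{-2},\qquad r=\lfloor p\theta\rfloor .$$

Since $2\le(1+1/D)^D\le e$, we have

$$\log_q(2n)\le D/p\qquad\text{and}\qquad \ln q\le pL/D. \tag{3}$$

**Algorithm.**

1. Enumerate every combination of
   * a value $D\in\{1,\dots,m\}$,
   * a union $P$ of at most $r$ of the sets $T_i$ with $|P|\le 2rD$,
   * a subset $F\subseteq P$ and an integer $\ell\in\{0,\dots,k\}$.
2. For each combination, form a committee from $F$, any $\ell$ candidates of the first block, and any $k-|F|-\ell$ candidates of the second. Skip the combination if this is impossible. Otherwise, apply improving swaps until none is left.
3. Return the cheapest committee found.

**Approximation ratio.** Take $D=\mathrm{OPT}$ and the set $P$ from Lemma 1. It satisfies $|P|\le2rD$ because every $|T_i|\le 2D$. Take $F=O\cap P$ and $\ell=|O\cap(S_1\setminus P)|$. For this combination the initial committee is compatible, and hence so is the final committee $A$. Apply Lemma 2 with $h=D/(r+1)$. Using $r+1>p\theta$ and (3), we obtain

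$$\operatorname{cost}(A)\le D+\frac{2\theta D}{r+1}+\log_q(2n)\le D+\frac{2D}{p}+\frac Dp\le(1+\varepsilon)\,\mathrm{OPT}.$$

**Running time.** From $\theta<1$ we get $r\le p$. From $\theta=1-q^{-2}\le2\ln q$ and (3) we get $rD\le 2p^2L$. Thus every enumerated set $P$ has size at most $4p^2L$, and the number of combinations is at most

$$m\cdot(n+1)^p\cdot 2^{4p^2L}\cdot(m+1)=(2n)^{O(p^2)}\,m^2 .$$

The potential always lies between $n$ and $nq^m$, and an improving swap lowers $\ln\Phi$ by at least $1/(2m)$. Each local search therefore makes at most $2m^2\ln q\le 2m^2pL$ swaps. Each swap is found among at most $m^2$ possibilities.

All comparisons can be made exactly, because $D^{pLm}\,\Phi(A)$ is an integer with $O(pLm\log(2m))$ bits. So each combination takes time polynomial in $n$, $m$ and $p$. The total is $(2n)^{O(1/\varepsilon^2)}m^{O(1)}$. ∎

## 3. Why one argument covers all optima

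The error term $2\theta\,\mathrm{OPT}/(r+1)$ contains two factors that we can control. Enumeration supplies the factor $1/(r+1)$, and local search supplies the factor $\theta$.

When $\mathrm{OPT}$ is small, $\theta$ is close to $1$, but the sets $T_i$ are small and enumeration is cheap. When $\mathrm{OPT}>2p^2L$, the correct guess has $r=0$ and $P=\emptyset$, so local search does all the work. In between, the two savings multiply. This keeps $|P|=O(\varepsilon^{-2}\log(2n))$ throughout, which gives the exponent $O(1/\varepsilon^2)$.
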